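# Growing Prioritized Rectangles in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn et al. studied the order in which growing labels vanish from a map if every contact removes the label of lower priority. For $n$ axis-parallel rectangles, their algorithm takes $O(n^{11/6+\varepsilon})$ time and space. We give a deterministic algorithm that takes $O(n\log^3 n)$ time and $O(n\log n)$ space, for arbitrary positions, speeds and aspect ratios.

We also show that the first contact among growing objects can be maintained under insertions and deletions using only data structures for pairwise disjoint objects. This gives expected time $O(n\log^{O(1)}n)$ for convex polygons with a bounded number of edge directions. For arbitrary convex polygons of constant size, and for boxes in any fixed dimension, it gives $O(n^{4/3+\varepsilon})$. These bounds remain valid if touching objects are merged.

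Finally, we prove that rotated rectangles in the plane and boxes in $\mathbb R^3$ are at least as hard as Hopcroft's problem. Balls in $\mathbb R^d$ are at least as hard as deciding bichromatic closest pair in $\mathbb R^d$.

## 1 Introduction

A text label keeps its size on the screen while the user zooms out of a map. Measured in map coordinates, it is a growing rectangle. When two labels run into each other, the less important one has to go, and a map server would like to know in advance when each label goes.

Formally, the input is a sequence of *growing objects* $D_i(t)=p_i+tK_i$, for $i=1,\dots,n$ and $t\ge0$. The *anchors* $p_i\in\mathbb R^d$ are distinct, and each *shape* $K_i$ is a compact convex set with the origin in its interior. Whenever two objects that are still present touch, the one with the larger index is removed. We want the time $t_i$ at which each object is removed. Sorting these times gives the *elimination order*.

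Funke, Krumpe, and Storandt [14] posed the problem for disks. Their running time, and that of Bahrdt et al. [4] for balls, depends on the ratio $\Delta$ between the extreme growth rates. Ahn et al. [3] obtained the first subquadratic bounds in terms of $n$ alone:

- expected $O(n^{5/3+\varepsilon})$ for disks;
- $O(n^{11/6+\varepsilon})$ for axis-parallel rectangles;
- $O(n^{2-1/(2k-2)+\varepsilon})$ for semialgebraic objects with $k\ge4$ parameters.

Their only near-linear bound of this kind is for squares and cubes, namely $O(n\log^{d+2}n)$. It relies on all objects having the same shape, so that the anchors alone determine which two sides will meet. Names of different lengths do not have this property. Ahn et al. also proved an $\Omega(n\log n)$ lower bound. They left open whether other shapes admit near-linear time, what happens in higher dimensions, and how to treat variants in which touching objects are replaced. Castermans et al. [7] solved one such variant for squares in near-linear time.

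| Shape | Ahn et al. [3] | This paper | At least as hard as |
|---|---|---|---|
| Axis-parallel rectangles | $O(n^{11/6+\varepsilon})$ | $O(n\log^3n)$ | sorting [3] |
| Convex polygons, $O(1)$ directions | $O(n^{2-\frac1{2k-2}+\varepsilon})$ | $O(n\log^{O(1)}n)$ | sorting [3] |
| Convex polygons, $O(1)$ vertices | $O(n^{2-\frac1{2k-2}+\varepsilon})$ | $O(n^{4/3+\varepsilon})$ | Hopcroft's problem |
| Axis-parallel boxes, $d\ge3$ | $O(n^{2-\frac1{4d-2}+\varepsilon})$ | $O(n^{4/3+\varepsilon})$ | Hopcroft's problem |
| Balls, $d\ge3$ | $O(n^{2-\frac1{2d}+\varepsilon})$ | $O(n^{2-\frac{2}{\lceil d/2\rceil+2}+\varepsilon})$ | bichromatic closest pair |

*Table 1. The first new bound is deterministic. The others hold in expectation and also allow replacements.*

**Our results.** The main result is a near-linear algorithm for arbitrary axis-parallel rectangles (Sections 2 and 3). Even for squares, it improves the $O(n\log^4n)$ time and $O(n\log^3n)$ space of [3].

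Section 4 gives a general reduction that applies to other shapes and to any rule that replaces a touching pair by at most one object. It yields the other upper bounds in Table 1.

Section 5 shows where near-linear time is likely to end. If rectangles may be rotated, or if we pass to $\mathbb R^3$, any exponent below our $4/3$ would carry over to Hopcroft's problem.

**Note.** Several ingredients come from earlier work. Section 2 is the nearest-neighbor chain method from clustering, which Mamano et al. [16] applied to other greedy geometric processes. Vigneron and Yan [19] sped up the computation of motorcycle graphs by keeping tentative tracks free of crossings, and we use disjointness in a similar spirit. The hierarchy in Section 4 resembles the sparse partitions of Golin et al. [15], with matchings in place of packing arguments. We combine it with Eppstein's closest-pair technique [12] and the random-order argument of Chan [8].

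**Notation.** We work on the real RAM, and $\varepsilon>0$ is an arbitrary constant. The *contact time* $t(i,j)$ is the first time at which $D_i(t)$ and $D_j(t)$ intersect, ignoring all other objects. The two sets intersect at all later times as well. As in [3], we assume that contact times are pairwise distinct. The *first partner* of $i$ in a set $A$ is the $j\in A\setminus\{i\}$ that minimizes $t(i,j)$. The notation $\tilde O$ hides factors $\log^{O(1)}n$, and $O^*$ hides factors $n^\varepsilon$.

## 2 Eliminating objects out of order

The process on a set $A$ of objects scans all pairs by increasing contact time. If both members of a pair are present, it removes the one with the larger index. We do not have to discover the removals in this order.

**Lemma 2.1.** *Let $i<j$ be first partners of each other in $A$. The process on $A$ eliminates $j$ at time $t(i,j)$. Every other object has the same elimination time as in the process on $A\setminus\{j\}$.*

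*Proof.* The pair $\{i,j\}$ is the first in the scan that contains $i$ or $j$. Both objects are present when it is reached, so $j$ is removed. All later pairs that contain $j$ are skipped. Hence $j$ affects no other object. ∎

We start with $A=\{1,\dots,n\}$ and apply Lemma 2.1 until one object is left. Let $\mathrm{First}(q,\sigma)$ return the first partner of $q$ in $A$ if their contact time is at most $\sigma$, and $\bot$ otherwise. Algorithm 1 uses such queries to resolve the contacts of one object up to time $\sigma$.

**Algorithm 1.** Following a chain of first partners.

```
function Clear(i, σ)
    S ← a stack that contains only i
    while S is not empty do
        q ← top of S;  j ← First(q, σ)
        if j = ⊥ then pop q
        else if j is not directly below q in S then push j
        else
            pop q and j
            k ← max(q, j);  t_k ← t(q, j);  delete k from A
            if S is empty and i ∈ A then push i
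```

**Lemma 2.2.** *If $\mathrm{Clear}(i,\sigma)$ deletes $r$ objects, it makes $O(r+1)$ queries and assigns the correct elimination times. Afterwards, either $i\notin A$, or $D_i(\sigma)$ is disjoint from $D_j(\sigma)$ for all other $j\in A$.*

*Proof.* The bottom entry of the stack is $i$. Every other entry is the first partner of the entry below it, with contact time at most $\sigma$. A deletion preserves this, since the deleted object has been popped. The contact times of consecutive entries strictly decrease towards the top. Therefore the first partner of the top entry cannot lie two or more places below it, and the entries are distinct.

Each deletion is an application of Lemma 2.1. The answer $\bot$ is possible only if the stack contains just $i$, and it ends the call. The only other way to end the call is to delete $i$. Altogether, at most $2r+1$ entries are popped, and equally many are pushed. Every query is followed by a push or a pop. ∎

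## 3 Growing rectangles

Let $p_i=(x_i,y_i)$ and $D_i(t)=X_i(t)\times Y_i(t)$, where
$$X_i(t)=[x_i-v_i^-t,\;x_i+v_i^+t],\qquad Y_i(t)=[y_i-w_i^-t,\;y_i+w_i^+t],$$
and the four rates are positive. We may assume that no two anchors share a coordinate, since a symbolic perturbation does not change the order of the contact times.

Two rectangles meet when they overlap in both coordinates. Each overlap is a halfplane condition, and searching with two independent halfplane conditions is slow. We avoid this by distinguishing two kinds of contact. In the first, one condition becomes a comparison of anchors. In the second, one rectangle contains a corner of the other. We find contacts of the second kind by a sweep over time, which calls Clear just often enough to keep point location easy.

**Cross queries.** The *cross* of $j$ at time $t$ consists of the two *arms* $X_j(t)\times\{y_j\}$ and $\{x_j\}\times Y_j(t)$. Let $s(q,j)$ be the first time at which $D_q$ meets the cross of $j$. Clearly, $s(q,j)\ge t(q,j)$. A *cross query* for $q$ asks for an index $j^*\in A\setminus\{q\}$ that minimizes $s(q,\cdot)$.

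**Lemma 3.1.** *Let $j$ be the first partner of $q$ in $A$, and suppose that $t(q,j)\le\sigma$. Let $j^*$ answer the cross query for $q$, and set $\tau=\min\{\sigma,s(q,j^*)\}$. Then $j=j^*$, or $D_j(\sigma)$ contains a corner of $D_q(\tau)$.*

*Proof.* Suppose that $j\ne j^*$, and write $s^*=s(q,j^*)$. Then $t(q,j)<t(q,j^*)\le s^*$.

Consider a time $t\in[t(q,j),s^*)$. The two rectangles intersect, but $D_q(t)$ misses the cross of $j$. Hence $x_j\notin X_q(t)$ and $y_j\notin Y_q(t)$. The interval $X_j(t)$ has a point inside $X_q(t)$ and a point outside, so it contains an endpoint of $X_q(t)$. The same holds in the $y$-direction. Thus $D_j(t)$ contains a corner of $D_q(t)$.

The rectangles are closed, so this remains true for $t=s^*$. In particular it holds for $t=\tau$, and $D_j(\tau)\subseteq D_j(\sigma)$. ∎

**Lemma 3.2.** *With $O(n\log^3n)$ preprocessing time and $O(n\log n)$ space, we can support cross queries and deletions from $A$ in $O(\log^3n)$ time each.*

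*Proof.* By symmetry, it suffices to treat the horizontal arms of the rectangles with $y_j>y_q$. Let $t_x(q,j)$ be the time at which $X_q$ and $X_j$ meet, and let $e(j)=(y_j-y_q)/w_q^+$. Then $D_q$ reaches the horizontal arm of $j$ at time $\max\{t_x(q,j),e(j)\}$.

Build a balanced binary tree whose leaves are the $n$ anchors in $y$-order. For a node $\nu$, let $g(\nu)$ be the minimum of $t_x(q,j)$ over the $j\in A$ below $\nu$, or $\infty$ if there are none. We first show how to find $g(\nu)$ and a minimizer in $O(\log^2n)$ time.

If $x_j>x_q$, then
$$t_x(q,j)=\frac{x_j-x_q}{v_j^-+v_q^+}.$$
This is the reciprocal of the slope from $(x_q,-v_q^+)$ to $(x_j,v_j^-)$. So we need the tangent from $(x_q,-v_q^+)$ to the upper hull of those points $(x_j,v_j^-)$ that lie to its right.

At $\nu$, we store these points in the structure of Overmars and van Leeuwen [18]. It is a balanced search tree on the first coordinate, with linear space and $O(\log^2n)$ update time. A walk along a search path exposes the upper hulls of all subtrees that hang off the path, in $O(\log^2n)$ total time. The points to the right of $x_q$ form $O(\log n)$ such subtrees, and each tangent takes $O(\log n)$ time. A symmetric structure handles $x_j<x_q$. Every rectangle is stored at $O(\log n)$ nodes $\nu$, which gives the bounds for space, preprocessing and deletions.

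Now let $j_1,\dots,j_m$ be all leaves after $q$, including the deleted ones, and put
$$G(k)=\min\{t_x(q,j_h)\mid h\le k,\ j_h\in A\}.$$
The values $e(j_k)$ increase with $k$. Hence the time we seek is $\min_k\max\{G(k),e(j_k)\}$, and it is attained by the rectangle that defines $G(k)$ for the best $k$. Since $G$ does not increase, the best $k$ is the first index with $e(j_k)\ge G(k)$ or the index before it. If there is no such index, the best $k$ is $m$.

To find this index, scan the $O(\log n)$ maximal subtrees that cover $j_1,\dots,j_m$, and compute $G$ at the last leaf of each. Then descend into the first subtree whose last leaf satisfies the inequality. This takes $O(\log n)$ evaluations of $g$. ∎

**The sweep.** Take a balanced binary search tree with one node for each of $x_1,\dots,x_n$. Each node $\nu$ has a vertical line $\ell_\nu$ through its key, and a closed vertical *slab*. The slab of the root is the plane, and $\ell_\nu$ cuts the slab of $\nu$ into the slabs for its children. Each boundary line of a slab belongs to a proper ancestor.

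Every $j\in A$ is stored in the list $L_\nu$ of one node $\nu$. The lists are balanced search trees ordered by $y_j$. We advance a time $\sigma$ from $0$ and maintain two invariants.

1. If $j\in L_\nu$, then $D_j(\sigma)$ meets $\ell_\nu$ and lies in the slab of $\nu$.
2. The intervals $Y_j(\sigma)$, for $j\in L_\nu$, have pairwise disjoint interiors.

By the second invariant, binary search in $L_\nu$ decides whether a given interval meets one of these intervals. It also finds the at most two intervals that contain a given value.

Initially, $j$ is alone at the node with key $x_j$. A priority queue holds two types of events.

- **(a)** A rectangle $j$ reaches the boundary of its slab. Let $\mu$ be the ancestor whose line it reaches.
- **(b)** The $y$-intervals of two neighbors in a list $L_\mu$ touch. Let $j$ be either of them.

We advance $\sigma$ to the next event, breaking ties arbitrarily, and handle both types alike. First, we take $j$ out of its list. Second, if $Y_j(\sigma)$ meets an interval of $L_\mu$, we call $\mathrm{Clear}(j,\sigma)$. Third, if $j$ is still in $A$, we insert it into $L_\mu$.

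A rectangle deleted by Clear leaves its list and the structure of Lemma 3.2 at once. Each change to a list changes $O(1)$ events in the queue.

**Theorem 3.3.** *The elimination order of $n$ growing axis-parallel rectangles can be computed deterministically in $O(n\log^3n)$ time and $O(n\log n)$ space.*

*Proof.* The invariants cannot fail between events, and removals from lists preserve them. When $j$ is inserted into $L_\mu$, its rectangle meets $\ell_\mu$ and lies in its old slab, which is contained in the slab of $\mu$. Its $y$-interval misses all intervals of $L_\mu$. If Clear was not called, we have just tested this. Otherwise it follows from Lemma 2.2, because all these rectangles meet $\ell_\mu$.

Next we implement $\mathrm{First}(q,\sigma)$. If $A=\{q\}$, we return $\bot$. Otherwise, a cross query gives $j^*$ and the time $\tau$ of Lemma 3.1. Each corner of $D_q(\tau)$ lies in at most two slabs per level. By the invariants, a search in the lists of these nodes finds all listed rectangles that contain the corner at time $\sigma$. This takes $O(\log^2n)$ time and yields $O(\log n)$ candidates. We add $j^*$ and the one rectangle that is currently outside the lists, if it is still in $A$. We return the candidate other than $q$ with the smallest contact time, or $\bot$ if that time exceeds $\sigma$. By Lemma 3.1 the answer is correct, and it takes $O(\log^3n)$ time.

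Clear is called only when $D_j(\sigma)$ meets another rectangle of $A$. By Lemma 2.2, every call therefore deletes a rectangle. So there are fewer than $n$ calls and $O(n)$ queries in total. Every event of type (b) causes a call. Every event of type (a) moves a rectangle to a proper ancestor or deletes it, so there are $O(n\log n)$ of these. Apart from Clear, an event takes $O(\log n)$ time. The time and space bounds follow.

When the queue is empty, all remaining rectangles are at the root, since every other slab has a boundary. The list of the root contains no two neighbors. Hence only one rectangle is left, and all elimination times have been assigned. ∎

## 4 Other shapes and other rules

In the *first-contact problem*, we start with the empty set and process $n$ insertions and deletions of growing objects. After each update, we report the pair with the smallest contact time. We assume that a contact time can be computed in constant time, and that the objects present at any moment have distinct anchors and distinct contact times.

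The elimination order takes $O(n)$ updates: insert all objects, and repeatedly delete the larger index of the reported pair. The same is true if the pair is replaced by an arbitrary new object of the class, as in agglomerative clustering [7].

### 4.1 A reduction to disjoint objects

Call a set $S$ of objects *$T$-separated* if the sets $D_a(T)$, for $a\in S$, are pairwise disjoint. A *detector* of cost $f=f(n)\ge1$ is a deterministic data structure for any $T$-separated set $S$ of at most $n$ objects, with two properties.

- Its construction and any sequence of deletions take $O(|S|f)$ time in total.
- Given an object $q$ and a time $0<\tau\le T$, it decides in $O(f)$ time whether some remaining $a\in S$ has $t(q,a)\le\tau$.

We show that a detector is all we need. The plan is to partition the objects into a few groups, each of which stays disjoint at least until the next contact. Matchings will ensure that the groups rarely have to be rebuilt.

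**Lemma 4.1.** *A set that is $T$-separated at all times can be maintained under insertions and deletions so that we can find the first partner of a query object, or report that its contact time exceeds $T$. Each operation takes $\tilde O(f)$ amortized expected time.*

*Proof.* First consider deletions only. Put the objects in random order at the leaves of a balanced tree, and build a detector for each node. With $O(\log n)$ detector queries, we can find the next remaining object $a$ after a given position that has $t(q,a)\le\tau$. Start at the left with $\tau=T$. Whenever such an object is found, set $\tau=t(q,a)$ and continue from there. The last object found is the answer.

All objects found are prefix minima of a random permutation, so their expected number is $O(\log n)$. The answers do not depend on the permutation, and hence neither do later operations.

Insertions are added by the logarithmic method [5]. Deleted objects are dropped at each rebuilding, so detectors are built only for $T$-separated sets. ∎

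For a set $S$, let $G_T$ be the graph on $S$ whose edges are the pairs with contact time at most $T$. The objects that a maximal matching of $G_T$ leaves unmatched are $T$-separated.

**Lemma 4.2.** *Let $|S|=m\ge16$ and $h=\lfloor m/16\rfloor$. In $\tilde O(mf)$ expected time, we can find a time $T$ and a maximal matching $M$ of $G_T$ with $h\le|M|\le4h$.*

*Proof.* For a given $T$, we compute a maximal matching greedily. We scan the objects and keep the unmatched ones in the structure of Lemma 4.1. If the next object has a partner there, we match the two and delete the partner. Otherwise we insert the object. This takes $\tilde O(mf)$ expected time.

Let $\mu(T)$ be the size of a maximum matching of $G_T$. It grows in steps of one from $0$ to $\lfloor m/2\rfloor$. Let $I$ be the interval of times with $2h\le\mu(T)\le4h$. Every maximal matching satisfies $\mu(T)/2\le|M|\le\mu(T)$. Thus every $T\in I$ succeeds. If $|M|<h$, then $T$ lies before $I$, and if $|M|>4h$, then $T$ lies after $I$.

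Choose a random object, sort its $m-1$ contact times, and run a binary search on them with this test. The search succeeds if one of these times lies in $I$.

To bound the probability, take a time with $\mu(T)=4h$ and a maximum matching of $G_T$. Fewer than $2h$ of its edges have contact times before $I$, so more than $2h$ have contact times in $I$. These edges cover more than $4h\ge m/8$ objects. Hence the expected number of trials is at most $8$. ∎

**Lemma 4.3.** *In $\tilde O(nf)$ total expected time, we can maintain a partition of the current objects into $O(\log^2n)$ groups. Each group has a horizon $T$ and is $T$-separated. After each update, every horizon is at least the smallest contact time among the current objects. Groups never gain members, and all groups ever created have total size $O(n\log n)$.*

*Proof.* A *tower* for a set $S_1$ is built as follows. At level $k$, apply Lemma 4.2 to $S_k$ and obtain $T_k$ and $M_k$. The unmatched objects form a group with horizon $T_k$. The matched objects form $S_{k+1}$, so $|S_{k+1}|\le|S_k|/2$. When fewer than $16$ objects remain, each becomes a group with horizon $\infty$. A tower has $O(\log n)$ groups.

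Level $k$ *expires* when every edge of $M_k$ has lost an endpoint by a deletion. Until then, some current pair has contact time at most $T_k$, as required. After a deletion, we take the first expired level $k$, if there is one, and rebuild the tower from that level on, using the surviving members of $S_k$. At least $|M_k|\ge|S_k|/32$ members of $S_k$ have been deleted since the level was built. We charge the rebuilding to them. Each deletion is charged for $O(1)$ objects per level.

An insertion creates a tower of rank $0$. Two towers of equal rank are replaced by a new tower of the next rank on their surviving objects. There are $O(\log n)$ towers at any time. At most $n/2^r$ towers of rank $r$ are created, each with at most $2^r$ objects. This bounds the total size, and Lemma 4.2 gives the running time. ∎

**Theorem 4.4.** *If a class of growing objects has a detector of cost $f(n)$, its first-contact problem can be solved in $O(nf(n)\log^{O(1)}n)$ expected time.*

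*Proof.* Maintain the groups of Lemma 4.3. An *item* is an object together with its group. We treat a change of group as the deletion of one item and the insertion of another, so there are $N=O(n\log n)$ item updates.

For two items, let $t'(a,b)=t(a,b)$ if this value is at most both horizons, and let $t'(a,b)=\infty$ otherwise. By Lemma 4.3, the pair to be reported is the closest pair under $t'$.

For any changing subset $Z$ of the current items, we can find nearest neighbors under $t'$ in $\tilde O(f)$ amortized expected time per operation. We keep the part of $Z$ in each group in the structure of Lemma 4.1, and handle groups with horizon $\infty$ directly. For a query item, we search all groups but its own and take the best answer. If no answer has finite distance, every member of $Z$ is a nearest neighbor.

It remains to apply Eppstein's technique [12], which we recall to show that it needs only such subsets. The items are partitioned into *blocks*. To *refresh* an item, we move it to a new block of rank $0$, and then merge blocks of equal rank into a new block of the next rank as long as possible.

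Whenever a block $B$ is formed, we build a directed path that starts at a member of $B$. From a member of $B$, it goes to the nearest unvisited item. From any other item, it goes to the nearest unvisited member of $B$. It stops when there is no such item. The path visits all of $B$ and has at most $2|B|$ vertices. It is built with $O(|B|)$ operations on a structure for $B$ and on one for all items, where visited items are deleted temporarily. The paths of merged blocks are discarded, and the edges of all current paths are kept in a heap.

A new item is refreshed. When an item is deleted, we remove its edges and refresh the tails of its incoming edges, at most one per path. The number $N'$ of refreshes satisfies $N'=O(N\log N')$, so $N'=\tilde O(n)$. All blocks ever formed have total size $O(N'\log N')$, which gives the running time.

For correctness, let $a,b$ be a closest pair under $t'$. Let $B$ be the more recently formed of their blocks, say $a\in B$. Both items existed when the path of $B$ was built. Let $c$ be the one that the path visited first. The other was a candidate for its successor, so the edge leaving $c$ has length at most $t'(a,b)$. This edge is still stored, since otherwise $c$ would have been refreshed into a more recent block. Hence the shortest edge in the heap is a closest pair. ∎

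### 4.2 Detectors

For polygons, disjointness lets us decide most of a query from the fixed picture at time $T$. Let $Q=D_q(\tau)$ be the query polygon. For an edge $e$ of $Q$, let $H_e$ be the closed halfplane that contains $Q$ and has $e$ on its boundary.

**Lemma 4.5.** *Let $\tau\le T$, and suppose that $D_a(T)$ contains no vertex of $Q$. Then $D_a(\tau)$ meets $Q$ if and only if $p_a\in Q$, or some edge $e$ of $Q$ satisfies*

1. *$e$ meets $D_a(T)$,*
2. *$p_a\notin H_e$, and*
3. *$D_a(\tau)$ meets $H_e$.*

*Proof.* Suppose that $D_a(\tau)$ meets $Q$ and that $p_a\notin Q$. The segment from $p_a$ to a common point lies in $D_a(\tau)$. At its first point in $Q$, it enters some halfplane $H_e$, and this point lies on $e$. All three conditions follow.

Conversely, the case $p_a\in Q$ is clear. Conditions 2 and 3 imply that $D_a(\tau)$ meets the line $\ell$ through $e$. The set $D_a(T)\cap\ell$ is an interval that meets $e$ and contains neither of its endpoints, so it lies in $e$. Therefore $D_a(\tau)$ meets $e$. ∎

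We also need the following result.

**Theorem 4.6 (Agarwal and Matoušek [2]).** *Let $k\ge4$ be fixed, $h=\lfloor k/2\rfloor$, and $m\le s\le m^h$. After $O(s^{1+\varepsilon})$ preprocessing time, a set of $m$ points in $\mathbb R^k$ supports deletions in $O(s^{1+\varepsilon}/m)$ amortized time and halfspace emptiness queries in $O((m/s^{1/h})\log m)$ time.*

Planar conditions can be added by the usual multilevel construction.

**Lemma 4.7.** *Suppose that each of $m\le n$ objects carries $k=O(1)$ points in the plane and one point in $\mathbb R^4$. A query specifies $k$ open or closed halfplanes and one closed halfspace. It asks whether some remaining object has each of its points in the corresponding range. For $1\le b\le n$, there is a structure with query time $O^*(1+\sqrt{m/b})$ whose construction and deletions take $O^*(mb)$ time in total.*

*Proof.* We may assume that $b\le m$. We use induction on $k$. For $k=0$, apply Theorem 4.6 with $s=mb$.

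For $k>0$, build a partition tree [17] on the first planar points, with leaves of size $\Theta(b)$. Its canonical sets have total size $O(m\log m)$ and size $\Omega(b)$ each. A halfplane is represented by $O^*(\sqrt{m/s})$ canonical sets of size $\Theta(s)$ for each power of two $s$, together with $O^*(\sqrt{m/b})$ leaves that its boundary crosses. Give each canonical set the structure for $k-1$ with parameter $b$. These structures cost $O^*(mb)$ in total. A query spends $O^*(\sqrt{m/s}\cdot\sqrt{s/b})$ time on them for each $s$.

For each leaf, build a hierarchy of cuttings [10] of the dual lines. It has $O^*((b/s)^2)$ canonical sets of size $\Theta(s)$, and it represents any halfplane by $O(1+\log b)$ canonical sets. Give a set of size $s$ the structure for $k-1$ with parameter $s$. A leaf then costs $O^*(b^2)$ in total and $O^*(1)$ per query. There are $O(m/b)$ leaves.

To delete an object, we delete it from all canonical sets that contain it. ∎

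**Theorem 4.8.** *The first-contact problem, and hence the elimination problem, can be solved in expected time*

1. *$O(n\log^{O(1)}n)$ for convex polygons whose edge directions come from a fixed finite set;*
2. *$O(n^{4/3+\varepsilon})$ for arbitrary convex polygons with $O(1)$ vertices;*
3. *$O(n^{4/3+\varepsilon})$ for axis-parallel boxes in any fixed dimension;*
4. *$O(n^{2-2/(\lceil d/2\rceil+2)+\varepsilon})$ for balls in fixed dimension $d\ge3$.*

*Proof.* By Theorem 4.4, it suffices to give detectors.

*Polygons.* We treat polygons with different numbers of vertices separately. Since the polygons $D_a(T)$ are disjoint, each vertex of $Q$ lies in at most one of them. We find these exceptions by static point location [6], and test those that have not been deleted directly.

For all other polygons we use Lemma 4.5. A *side test* compares a vertex of $Q$ with the line through an edge of $D_a(T)$, or it compares $p_a$ or a vertex of $D_a(T)$ with the line through an edge of $Q$. The hypothesis of the lemma, the condition $p_a\in Q$, and condition 2 are Boolean combinations of $O(1)$ side tests. So is condition 1, because a disjoint segment and convex polygon are separated by the line through the segment or through an edge of the polygon. For $H_e=\{z\mid\langle u,z\rangle\le c\}$, condition 3 says that some vertex $w$ of $K_a$ satisfies
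$$\langle u,p_a\rangle+\tau\langle u,w\rangle\le c.\tag{*}$$
Thus a query splits into $O(1)$ conjunctions. Each consists of $O(1)$ side tests and at most one inequality (*).

In case 1, the edge normals come from a fixed finite set. Each side test then compares one of $O(1)$ numbers attached to $a$ with a number computed from the query. A range tree [6] handles these tests. For each normal $u$, inequality (*) is a halfplane condition on the point $(\langle u,p_a\rangle,\langle u,w\rangle)$. We store these points in dynamic convex hulls [18] for each canonical set. The detector has polylogarithmic cost, with an exponent that depends on the number of directions.

In case 2, each side test is a halfplane condition on a point attached to $a$, after dualizing the edge lines of $D_a(T)$. We choose coordinates in which none of these lines is vertical. Inequality (*) is a halfspace condition on $(p_a,w)\in\mathbb R^4$. Lemma 4.7 with $b=n^{1/3}$ gives cost $O^*(n^{1/3})$.

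*Boxes.* Two boxes meet at time $\tau$ if and only if $2d$ inequalities between their facets hold. Each is a halfplane condition on an anchor coordinate and a rate of $a$. Lemma 4.7 again gives cost $O^*(n^{1/3})$.

*Balls.* With growth rates $v_q$ and $v_a$, the condition is $|p_q-p_a|^2\le\tau^2(v_q+v_a)^2$. It is linear in $(p_a,|p_a|^2,v_a,v_a^2)\in\mathbb R^{d+3}$. Theorem 4.6, with $h=\lceil d/2\rceil+1$ and $s=m^{2h/(h+1)}$, gives cost $O^*(n^{1-2/(h+1)})$. ∎

## 5 Lower bounds

In *Hopcroft's problem*, we are given $n$ distinct points $(x_k,y_k)$ and $n$ distinct lines $y=\alpha_jx+\beta_j$, and we ask whether some point lies on some line. We take the input numbers to be integers of absolute value at most $N$, where $N\ge n$. The best published bound that we know is $O(n^{4/3})$ [9], and Erickson [13] proved a matching lower bound for a restricted class of algorithms.

The instances below may contain equal contact times. Our arguments do not depend on how ties are broken, and they remain valid after a sufficiently small perturbation. They use only the elimination order.

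**Theorem 5.1.** *Hopcroft's problem reduces in linear time to computing the elimination order of $3n$ arbitrarily oriented rectangles in the plane. It also reduces in linear time to the same problem for $3n$ axis-parallel boxes in $\mathbb R^3$. All numbers used have $O(\log N)$ bits.*

*Proof.* *Rectangles.* Let $X=3N$ and $\eta=1/(100N^4)$. We use three kinds of objects, listed by decreasing priority.

- *Stopper* $j$ is anchored on line $j$ at $x=X$, with shape $[-\eta,\eta]^2$.
- *Needle* $j$ is anchored on line $j$ at $x=-3jX$. Its shape is the rectangle with half-axes $(1,\alpha_j)$ and $\eta(-\alpha_j,1)$.
- *Target* $k$ is anchored at $(x_k,y_k)$, with shape $[-\eta,\eta]^2$.

The *core* of an object is the point or segment obtained by setting $\eta=0$. We consider only times up to $(3n+1)X\le12N^2$. In this period, every object stays at distance less than $1/(4N)$ from its core.

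A point at vertical distance at least $1$ from an input line has Euclidean distance at least $1/(2N)$ from it. For $|x|\ge X$, any two input lines have vertical distance at least $1$. It follows that no two squares touch, and that needle $j$ can touch only squares anchored on line $j$. In particular, it touches no stopper but its own.

Needle $j$ reaches its stopper at a time in $((3j+1)X-1,(3j+1)X]$. Until then, the cores of all later needles lie in $x\le-X$, so it touches none of them. Hence every needle is eliminated by its stopper. Needle $j$ reaches each target on its line by time $3jX+N$, while it is still present. So a target is eliminated before needle $n$ if and only if there is an incidence.

*Boxes.* After a translation, which increases $N$ only polynomially, we have $x_k\ge1$ for all $k$. Let $M=3N$ and $z_k=(Mx_k+y_k,\,Mx_k-y_k)$. These are distinct integer points. All boxes are centered at their anchors. We first allow rates of zero, and again list the objects by decreasing priority.

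- *Stopper* $k$ has anchor $(z_k,\,2Nx_k+1/4)$ and rates $(0,0,0)$.
- *Pole* $k$ has anchor $(z_k,0)$ and rates $(0,0,2N)$.
- *Plate* $j$ has anchor $(\beta_j,-\beta_j,j)$ and rates $(M+\alpha_j,\,M-\alpha_j,\,0)$.

Pole $k$ reaches the heights of all plates by time $1/2$, and it reaches its stopper at time $x_k+1/(8N)$. With $\delta=y_k-\alpha_jx_k-\beta_j$, its contact time with plate $j$ is
$$x_k+\max\Big\{\frac{\delta}{M+\alpha_j},\ \frac{-\delta}{M-\alpha_j}\Big\}.$$
This equals $x_k$ if point $k$ lies on line $j$, and it is at least $x_k+1/(4N)$ otherwise. Every other pair of objects stays at least $1$ apart in some coordinate. So a plate is eliminated before the last pole if and only if there is an incidence.

Finally, replace the zero rates by $1/(100N^2)$. Up to time $2N$, this moves each facet by at most $1/(50N)$. The other rates are at least $1$, so the contact times in this period change by at most $1/(50N)$, and the separated pairs remain disjoint. The equivalence is preserved. ∎

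In the decision version of *bichromatic closest pair*, we are given red points $r_1,\dots,r_n$ and blue points $b_1,\dots,b_n$ in $\{1,\dots,N\}^d$, and an integer $0\le\rho\le dN^2$. We ask whether some pair is *close*, meaning $|r_j-b_k|^2\le\rho$. The classical bound is $O(n^{2-2/(\lceil d/2\rceil+1)+\varepsilon})$ [1], and we know of no near-linear algorithm for any $d\ge3$.

**Theorem 5.2.** *For fixed $d\ge3$, this problem reduces with $O(n\log n)$ arithmetic operations and comparisons to computing the elimination order of $3n$ balls in $\mathbb R^d$.*

*Proof.* We may assume that $N\ge n$ and that $N$ is sufficiently large in terms of $d$. Write a point as $z=(z',z'')$, where $z''$ is its last coordinate.

Sort the blue points by last coordinate. Add $kN^{-4}$ to the last coordinate of $b_k$, and add $jN^{-4}$ to the first coordinate of $r_j$. Squared distances change by $O(N^{-2})$. Hence
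$$\gamma_{jk}=|r_j-b_k|^2-\rho-\tfrac12$$
is at most $-1/4$ for pairs that were close, and at least $1/4$ for all others. Put $\eta=N^{-10}$ and
$$\theta_k=2b_k'',\qquad R_k=N^{20k},\qquad c_k=\eta\big(|b_k|^2-\rho-\tfrac12\big),\qquad u_k=\frac{(2\eta b_k',\,1-\eta^2|b_k'|^2)}{1+\eta^2|b_k'|^2}.$$
Each $u_k$ is a unit vector. The times $\theta_k$ lie in $[2,4N]$ and increase in steps of at least $2N^{-4}$. We use the following balls.

- The stopper $S_k$ has center $(2R_k+c_k+\eta\theta_k)u_k$ and rate $\eta$.
- The blue ball $B_k$ has center $(R_k+c_k)u_k$ and rate $R_k/\theta_k$.
- Red ball $j$ has center $p_j=(r_j',-\eta|r_j|^2)$ and rate $\eta r_j''$.

By decreasing priority, the order is $S_n,B_n,\dots,S_1,B_1$, followed by the red balls.

The contact time of $S_k$ and $B_k$ is $\theta_k$. Until then, both lie within distance $3R_k$ of the origin. In the same period, $S_l$ and $B_l$ for $l>k$ keep distance at least $R_l(1-\theta_k/\theta_l)-1>3R_k$ from the origin. Hence $B_k$ is eliminated exactly at time $\theta_k$.

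Up to time $\theta_n$, the red balls have radius $O(N^{-8})$, and their centers are at least $N^{-4}$ apart. So they touch neither each other nor a stopper. Since $|p_j|=O(N)$, the signed gap between red ball $j$ and $B_k$ at time $\theta_k$ is
$$
\begin{aligned}
|p_j-(R_k+c_k)u_k|-R_k-\eta r_j''\theta_k
&=c_k-\langle u_k,p_j\rangle-2\eta r_j''b_k''+O(N^2/R_k)\\
&=\eta\gamma_{jk}+O(N^{-17}).
\end{aligned}
$$
This is negative exactly for the close pairs. Thus a red ball is eliminated before $B_n$ if and only if a close pair exists. ∎

The last reduction uses exponentially large distances and rates, so it is a statement about the real RAM. In that model, a near-linear bound for balls in $\mathbb R^3$ that is independent of $\Delta$ and of the spread would give a near-linear algorithm for bichromatic closest pair.

## 6 Conclusion

The elimination order of axis-parallel rectangles can be computed within a factor $O(\log^2n)$ of the lower bound, with no assumption on their speeds or aspect ratios. Near-linear time extends to any fixed set of edge directions and to replacement rules. For unrestricted directions, and for boxes in three or more dimensions, we obtain the exponent $4/3$, which cannot be lowered without progress on Hopcroft's problem.

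We do not settle the question of Ahn et al. whether disks in the plane can be handled in $O(n\log n)$ time, and we do not know whether that bound is possible for rectangles. For balls in higher dimensions, a gap remains between Theorem 4.8 and the bound for bichromatic closest pair.
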